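\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\lra}{\longrightarrow}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the $\Phi$-variation theorem\\ for functions in the Takagi class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Schied, and Zhang computed the Wiener--Young $\Phi$-variation, along the dyadic partitions, of a large family of functions in the Takagi class. We give a short proof of their theorem in full, including the version with arbitrary signs. The idea is to compare $\Phi$ at each increment with $\Phi$ at the root mean square of all increments. Potter's bounds, applied to $\Phi$ itself, then reduce the problem to the convergence of moments of a weighted sum of random signs, and one estimate covers both the Gaussian case and the case of Bernoulli convolutions. The argument needs only a ratio condition on the coefficients and applies to every function $\Phi$ that is regularly varying at zero with positive index.
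\end{abstract}

\section{Introduction}

A continuous path can serve as an integrator in It\^o's formula as soon as it has a continuous quadratic variation along a suitable sequence of partitions. This discovery of F\"ollmer \cite{Foellmer}, and its extension to higher powers by Cont and Perkowski \cite{ContPerkowski}, have created a demand for explicit paths whose variation can be computed. For many natural paths, no power of the increments has the right size, and one has to use a more general function $\Phi:[0,1)\to[0,\infty)$ with $\Phi(0)=0$. Given a continuous function $f:[0,1]\to\bR$, put
\begin{equation}\label{V def}
V^\Phi_{n,t}:=\sum_{k=0}^{\lfloor t2^n\rfloor}\Phi\big(|f((k+1)2^{-n})-f(k2^{-n})|\big),\qquad 0\le t\le1,
\end{equation}
where $f(u):=f(1)$ for $u>1$. These sums are defined for all large $n$. Their limit $\langle f\rangle^\Phi_t$, if it exists, is the \emph{$\Phi$-variation} of $f$ along the dyadic partitions.

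A convenient source of examples is the class of Hata and Yamaguti \cite{HataYamaguti}, which is named after Takagi \cite{Takagi}. Its members are the series $\sum_m\alpha_m\varphi(2^mt)$, where $\varphi$ is the distance to the nearest integer and $\sum_m|\alpha_m|<\infty$. For geometric coefficients, the power variation was found by Mishura and Schied \cite{MishuraSchied} and, for more general periodic functions $\varphi$, by Schied and Zhang \cite{SchiedZhang}. The critical case $\alpha_m=2^{-m}$ requires a logarithmic correction and was settled in \cite{HSZ1}. Han, Schied, and Zhang \cite{HSZ} then proved a theorem that covers both situations in the Takagi class. It assumes that $s_n^2:=\sum_{m<n}4^m\alpha_m^2$ is asymptotic to $2^{2qn}g(n)$, where $0\le q<1$ and $g$ is regularly varying.\footnote{A measurable function $g:[0,\infty)\to(0,\infty)$ is \emph{regularly varying} with index $\varrho$ if $g(\lambda x)/g(x)\to\lambda^\varrho$ as $x\ua\infty$, for each $\lambda>0$. It is \emph{slowly varying} if $\varrho=0$. A measurable function that is positive on $(0,1)$ is \emph{regularly varying at zero} with index $\varrho$ if the same relation holds as $x\da0$.} If $s_n\to\infty$, it concludes that $f$ has nontrivial linear $\Phi$-variation for an explicit $\Phi$ built from $q$ and $g$. Among later results, Das, Kim, and Lim \cite[Theorem 3.1]{DasKimLim} treat signed series for which $2^m|\alpha_m|^p$ converges, and Barczy and Kern \cite{BarczyKern} extend \cite{HSZ1} to other lacunary series. We know of no second proof of the general theorem.

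The proof in \cite{HSZ} estimates the factor of $\Phi$ that involves $g$, evaluated at a random argument. Small increments make this delicate. The lower bounds use a truncation when $q=0$ and the absence of atoms in Bernoulli convolutions when $q>0$. The upper bounds use a monotone majorant of $\Phi$, and a further argument passes from $t=1$ to $t<1$.

In this paper, we show that these steps can be avoided. The number $a_n:=2^{-n}s_n$ is the root mean square of the increments of $f$ at level $n$, and we prove that
\begin{equation}\label{intro asymp}
V^\Phi_{n,t}\sim t\cdot\bE[|Z_q|^p]\cdot 2^n\Phi(a_n),\qquad 0<t\le1,
\end{equation}
for \emph{every} $\Phi$ that is regularly varying at zero with index $p>0$. Here $Z_q$ is Gaussian for $q=0$ and has the law of a scaled Bernoulli convolution for $q>0$. The reason is that Potter's bounds trap $\Phi(a_nw)/\Phi(a_n)$ between two continuous functions close to $w^p$. These functions do not depend on $n$, and the bounds hold all the way down to $w=0$, so that small increments need no attention. The special form of $\Phi$ in \cite{HSZ} matters only in a final, deterministic verification that $2^n\Phi(a_n)\to1$. Likewise, the limit theorem behind \eqref{intro asymp} uses only the convergence of $s_{n-1}/s_n$. Apart from elementary probability, our sole outside ingredient is Potter's bounds, which are also among the tools of \cite{HSZ}.

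Several ideas are taken from earlier work. The representation of dyadic increments by sums of random signs goes back to \cite{MishuraSchied,SchiedZhang}, and the two limit laws were identified in \cite{HSZ1,HSZ}. Linearity in $t$ is obtained in \cite{HSZ1,HSZ} by separating the coarse binary digits from the fine ones; our version, which works inside one dyadic interval, is close to a computation of Cont and Das \cite[Section 5]{ContDas}. Using Potter's bounds under an expectation is familiar from proofs of Breiman's lemma \cite{Breiman} on the tails of products. Our contribution is the reduction to \eqref{intro asymp} and the short proof that results from it.

Section \ref{limit section} contains the limit theorem for sums of random signs. In Section \ref{variation section}, we state the theorem of Han, Schied, and Zhang and the precise form of \eqref{intro asymp}. Both are proved in Section \ref{proofs section}. Statement numbers from \cite{HSZ} refer to the arXiv version dated December 12, 2021.

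\section{A limit theorem for weighted Bernoulli sums}\label{limit section}

Let $Y_1,Y_2,\dots$ be independent random variables that take the values $\pm1$ with probability $1/2$ each. For a real sequence $\{\beta_m\}_{m\in\bN_0}$, we write
\[
S_n:=\sum_{m=0}^{n-1}\beta_mY_{m+1}\qquad\text{and}\qquad s_n^2:=\bE[S_n^2]=\sum_{m=0}^{n-1}\beta_m^2 .
\]
Our assumption is that, for some $q\in[0,\infty)$,
\begin{equation}\label{ratio}
s_n\lra\infty\qquad\text{and}\qquad \frac{s_{n-1}}{s_n}\lra2^{-q}.
\end{equation}
For $q>0$, the first condition follows from the second. Let $Z_0$ be standard normal, and let
\[
Z_q:=\sqrt{2^{2q}-1}\sum_{m=1}^\infty2^{-qm}Y_m\qquad\text{for $q>0$.}
\]
In either case, $\bE[Z_q^2]=1$ and all moments are finite. The following theorem allows a bounded perturbation of $S_n$, which will take care of linearity in $t$.

\begin{theorem}\label{limit thm}
Assume \eqref{ratio}, and let $S_n'$ be random variables such that $|S_n'-S_n|\le C$ for a constant $C$ and all large $n$. Then
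\[
\bE\big[h(|S'_n|/s_n)\big]\lra\bE\big[h(|Z_q|)\big]
\]
for every continuous function $h:[0,\infty)\to\bR$ of at most polynomial growth.
\end{theorem}

\begin{proof}
Take $n$ so large that $s_n>0$. Put $c_{n,m}:=|\beta_{n-m}|/s_n$ for $1\le m\le n$ and $c_{n,m}:=0$ for $m>n$. Then $\sum_mc_{n,m}^2=1$, and $S_n/s_n$ has the law of $\sum_mc_{n,m}Y_m$. Since $\cosh x\le e^{x^2/2}$,
\[
\bE\big[e^{|S_n|/s_n}\big]\le2\prod_m\cosh c_{n,m}\le2\sqrt e .
\]
As $C/s_n\to0$, the variables $h(|S_n'|/s_n)$ are uniformly integrable, and it suffices to show that $S_n/s_n\to Z_q$ in law.

Let $q=0$. Then $\beta_m^2/s_{m+1}^2=1-s_m^2/s_{m+1}^2\to0$. For every $k$ with $s_k>0$, we have
\[
\max_mc_{n,m}^2\le\frac{s_k^2}{s_n^2}+\sup_{m\ge k}\frac{\beta_m^2}{s_{m+1}^2}.
\]
Letting first $n$ and then $k$ tend to infinity shows that $\max_mc_{n,m}\to0$. Because $\log\cos x=-x^2/2+O(x^4)$ near zero, the characteristic function $\prod_m\cos(uc_{n,m})$ tends to $e^{-u^2/2}$.

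Let $q>0$. For fixed $m$, condition \eqref{ratio} gives
\[
c_{n,m}^2=\frac{s_{n-m+1}^2-s_{n-m}^2}{s_n^2}\lra(2^{2q}-1)2^{-2qm}.
\]
Choose $\theta\in(2^{-q},1)$. The sequence $\theta^ns_n$ is eventually increasing and tends to infinity, so for large $n$ we have $\theta^ks_k\le\theta^ns_n$ for all $k\le n$. Hence $c_{n,m}\le s_{n-m+1}/s_n\le\theta^{m-1}$ for $m\le n$, and dominated convergence yields
\begin{equation}\label{l1}
\sum_{m=1}^\infty\Big|c_{n,m}-\sqrt{2^{2q}-1}\,2^{-qm}\Big|\lra0 .
\end{equation}
Thus $\sum_mc_{n,m}Y_m\to Z_q$ uniformly.
\end{proof}

\begin{remark}\label{conv remark}
The deterministic statement \eqref{l1} also proves \cite[Theorem 2.1]{HSZ}. There, $\beta_m\ge0$ and $s_n^2\sim2^{2qn}\ell(b^n)$ with $q>0$, $b>1$, and $\ell$ slowly varying, so \eqref{ratio} holds by the definition of slow variation. If $X_1,X_2,\dots$ is any bounded sequence in $L^r$, where $1\le r\le\infty$, then \eqref{l1} and the triangle inequality give the assertion of that theorem:
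\[
\frac1{s_n}\sum_{m=1}^n\beta_{n-m}X_m\lra\sqrt{2^{2q}-1}\sum_{m=1}^\infty2^{-qm}X_m\qquad\text{in $L^r$.}
\]
\end{remark}

\section{$\Phi$-variation in the signed Takagi class}\label{variation section}

Signs cost nothing in our argument, so we work from the outset with the larger class of Allaart \cite{Allaart}. Let $\varphi(t):=\min_{z\in\bZ}|t-z|$ and
\begin{equation}\label{f def}
f(t):=\sum_{m=0}^\infty\alpha_m\sigma_m(t)\varphi(2^mt),\qquad t\in[0,1],
\end{equation}
where $\sum_m|\alpha_m|<\infty$ and $\sigma_m:[0,1]\to\{-1,+1\}$ is constant on each interval $[k2^{-m},(k+1)2^{-m})$. Each term is continuous, because $\varphi(2^mt)$ vanishes wherever $\sigma_m$ jumps, and hence so is $f$. The Takagi class corresponds to $\sigma_m\equiv1$. From now on, the notation of Section \ref{limit section} refers to
\[
\beta_m:=2^m\alpha_m,\qquad\text{so that}\qquad s_n^2=\sum_{m=0}^{n-1}4^m\alpha_m^2 .
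\]
The result we want to prove is Theorem 3.3 of \cite{HSZ}, together with its extension to signed series in Corollary 3.8 of that paper.

\begin{theorem}[Han, Schied, and Zhang]\label{HSZ thm}
Let $f$ be given by \eqref{f def}, and assume that
\begin{equation}\label{HSZ cond}
\frac{s_n^2}{2^{2qn}g(n)}\lra1
\end{equation}
for some $q\in[0,1)$ and some regularly varying function $g$. With $p:=1/(1-q)$, define $\Phi_q(0):=0$ and
\begin{equation}\label{Phiq}
\Phi_q(x):=x^p\,g(-p\log_2x)^{-p/2},\qquad0<x<1.
\end{equation}
\begin{enumerate}[{\rm(a)}]
\item The total variation of $f$ is finite exactly when $\lim_ns_n<\infty$. It then equals $\bE[|\widetilde Z|]$, where $\widetilde Z:=\sum_{m=0}^\infty2^m\alpha_mY_{m+1}$.
\item If $q=0$ and $s_n\to\infty$, then $\langle f\rangle_t^{\Phi_0}=\sqrt{2/\pi}\cdot t$ for all $t\in[0,1]$.
\item If $q>0$, then $\langle f\rangle^{\Phi_q}_t=\bE[|Z_q|^p]\cdot t$ for all $t\in[0,1]$.
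\end{enumerate}
\end{theorem}

We derive it from the next theorem, in which $\Phi$ and $f$ are chosen independently of one another.

\begin{theorem}\label{main thm}
Let $f$ be given by \eqref{f def} and assume \eqref{ratio}. Let $\Phi$ be regularly varying at zero with any index $p>0$, and let $\Phi(0)=0$. Then
\[
\lim_{n\ua\infty}\frac{V^\Phi_{n,t}}{2^n\Phi(2^{-n}s_n)}=\bE[|Z_q|^p]\cdot t\qquad\text{for all $t\in[0,1]$.}
\]
\end{theorem}

\begin{remark}
In the setting of Theorem \ref{main thm}, the $\Phi$-variation of $f$ is therefore finite and nontrivial if and only if $2^n\Phi(2^{-n}s_n)$ has a limit in $(0,\infty)$. Power variations are included. In cases (b) and (c) of Theorem \ref{HSZ thm}, the choice $\Phi(x)=x^r$ with $r>0$ gives
\[
V^\Phi_{n,t}\sim t\cdot\bE[|Z_q|^r]\cdot2^{n(1-r(1-q))}g(n)^{r/2},\qquad 0<t\le1,
\]
from which the behavior described in \cite[Corollaries 3.5 and 3.6]{HSZ} can be read off.
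\end{remark}

\begin{example}
Let $q\in[0,1)$ and $p=1/(1-q)$, and choose the coefficients so that $s_n=2^{qn+\sqrt n}$ for $n\ge1$. They are summable, since $|\alpha_m|\le2^{-m}s_{m+1}$. Here \eqref{HSZ cond} holds with $g(x)=4^{\sqrt x}$, which is not regularly varying, so Theorem \ref{HSZ thm} does not apply. However, \eqref{ratio} holds, and the function $\Phi_q$ in \eqref{Phiq} is still regularly varying at zero with index $p$. We have
\[
\log_2\big(2^n\Phi_q(2^{-n}s_n)\big)=p\sqrt n-p\sqrt{n-p\sqrt n}\lra p^2/2 .
\]
Theorem \ref{main thm} thus gives $\langle f\rangle_t^{\Phi_q}=2^{p^2/2}\,\bE[|Z_q|^p]\cdot t$. The variation remains linear, but its slope acquires an additional factor.
\end{example}

\section{Proofs}\label{proofs section}

We first state Potter's bounds \cite[Theorem 1.5.6]{BGT}. If $G$ is regularly varying with index $\varrho$ and $\delta>0$, then for all sufficiently large $x$ and $y$,
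\begin{equation}\label{Potter}
\frac{\min\{w^{\varrho-\delta},w^{\varrho+\delta}\}}{1+\delta}\le\frac{G(y)}{G(x)}\le(1+\delta)\max\{w^{\varrho-\delta},w^{\varrho+\delta}\},\qquad\text{where }w:=\frac yx .
\end{equation}
If $G$ is instead regularly varying at zero with index $\varrho$, then \eqref{Potter} holds for all sufficiently small $x,y>0$, as one sees by passing to $1/G(1/x)$.

An \emph{interval of level $n$} is a subinterval of $[0,1]$ of the form $J=[k2^{-n},(k+1)2^{-n}]$ with $k\in\bN_0$. We denote the increment of $f$ over $J$ by $\Delta_J$ and call $D_J:=2^n\Delta_J$ the \emph{slope} of $f$ on $J$.

\begin{lemma}\label{slope lemma}
Let $I$ be an interval of level $j$, and let $n\ge j$. If $J$ is chosen uniformly at random among the $2^{n-j}$ intervals of level $n$ in $I$, then $D_J$ has the law of
\[
S_n^I:=D_I+\sum_{m=j}^{n-1}\beta_mY_{m+1}.
\]
In particular, for $I=[0,1]$ it has the law of $S_n$.
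\end{lemma}

\begin{proof}
Let $K$ be an interval of level $m$. The terms of \eqref{f def} with index below $m$ are affine on $K$, and those with index above $m$ vanish at its endpoints and at its midpoint. The term with index $m$ vanishes at the endpoints and equals $\pm\alpha_m/2$ at the midpoint. So the slopes on the two halves of $K$ are $D_K+\beta_m$ and $D_K-\beta_m$, in some order. By induction, the slopes at level $n$ in $I$ are the numbers $D_I\pm\beta_j\pm\dots\pm\beta_{n-1}$, with each choice of signs occurring once. Finally, $D_{[0,1]}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Put $a_n:=2^{-n}s_n$. By Lemma \ref{slope lemma}, $a_n$ is the root mean square of the increments $\Delta_J$ at level $n$. These increments tend to zero uniformly, because $f$ is uniformly continuous, and so $a_n\to0$. For $0<\delta<p$ and $w\ge0$, let
\[
h^-_\delta(w):=\frac{\min\{w^{p-\delta},w^{p+\delta}\}}{1+\delta}\qquad\text{and}\qquad h^+_\delta(w):=(1+\delta)\max\{w^{p-\delta},w^{p+\delta}\}.
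\]
We apply \eqref{Potter} to $\Phi$ with $x=a_n$ and $y=|\Delta_J|$. For large $n$ and all intervals $J$ of level $n$, this gives
\[
h_\delta^-\big(|D_J|/s_n\big)\le\frac{\Phi(|\Delta_J|)}{\Phi(a_n)}\le h^+_\delta\big(|D_J|/s_n\big);
\]
if $\Delta_J=0$, all three terms vanish. Now fix an interval $I$ of level $j$ and average over the intervals $J\subset I$ of level $n$. By Lemma \ref{slope lemma},
\[
\bE\big[h_\delta^-(|S_n^I|/s_n)\big]\le\frac1{2^{n-j}\Phi(a_n)}\sum_{J\subset I}\Phi(|\Delta_J|)\le\bE\big[h^+_\delta(|S_n^I|/s_n)\big].
\]
Since $|S_n^I-S_n|\le|D_I|+\sum_{m<j}|\beta_m|$, Theorem \ref{limit thm} shows that the outer terms converge to $\bE[h_\delta^\mp(|Z_q|)]$. As $\delta\da0$, both limits tend to $\bE[|Z_q|^p]$ by dominated convergence. Therefore,
\begin{equation}\label{local limit}
\frac1{2^n\Phi(a_n)}\sum_{J\subset I}\Phi(|\Delta_J|)\lra2^{-j}\,\bE[|Z_q|^p].
\end{equation}
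For $n\ge j$, the sum $V^\Phi_{n,t}$ contains all terms coming from the first $\lfloor t2^j\rfloor$ intervals of level $j$, and terms from at most one more. As $\Phi\ge0$, it follows from \eqref{local limit} that every limit point of $V^\Phi_{n,t}/(2^n\Phi(a_n))$ lies within $2^{-j}\bE[|Z_q|^p]$ of $t\,\bE[|Z_q|^p]$. It remains to let $j\ua\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HSZ thm}]
Applying \eqref{Potter} to $g$, once with $y/x\to1$ and once with $x$ fixed, we obtain
\begin{equation}\label{g facts}
g(y)\sim g(x)\quad\text{as $x\ua\infty$ and $y/x\to1$,}\qquad\text{and}\qquad\log g(n)=O(\log n).
\end{equation}
So \eqref{HSZ cond} implies $s_{n-1}/s_n\to2^{-q}$. Hence \eqref{ratio} holds whenever $s_n\to\infty$, and this is automatic for $q>0$.

(b) and (c): For each $\lambda>0$, we have $\log_2(\lambda x)/\log_2x\to1$ as $x\da0$. By \eqref{g facts}, $\Phi_q$ is thus regularly varying at zero with index $p$. Next, \eqref{HSZ cond} says that $a_n=2^{-n}s_n\sim2^{-n/p}\sqrt{g(n)}$. Therefore $-p\log_2a_n=n+O(\log n)$, and
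\[
2^n\Phi_q(a_n)\sim\Big(\frac{g(n)}{g(-p\log_2a_n)}\Big)^{p/2}\lra1
\]
by \eqref{g facts}. Theorem \ref{main thm} now gives $\langle f\rangle_t^{\Phi_q}=\bE[|Z_q|^p]\cdot t$. For $q=0$, we have $p=1$ and $\bE[|Z_0|]=\sqrt{2/\pi}$.

(a): Take $\Phi(x)=x$. The sums $V_{n,1}^\Phi$ increase to the total variation of $f$, because they grow under refinement and, by continuity, the sum over any partition can be approximated by sums over partitions with dyadic points. By Lemma \ref{slope lemma}, $V^\Phi_{n,1}=\bE[|S_n|]$. If $\lim_ns_n<\infty$, then $S_n\to\widetilde Z$ in $L^2$, and the total variation is $\bE[|\widetilde Z|]<\infty$. Otherwise, Theorem \ref{limit thm} gives $\bE[|S_n|]\sim s_n\bE[|Z_q|]\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaart}
P.~C. Allaart.
\newblock On a flexible class of continuous functions with uniform local structure.
\newblock {\em J. Math. Soc. Japan}, 61(1):237--262, 2009.

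\bibitem{BarczyKern}
M.~Barczy and P.~Kern.
\newblock On variation functions of lacunary series.
\newblock arXiv:2609.22498, 2026.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular variation}.
\newblock Cambridge University Press, Cambridge, 1989.

\bibitem{Breiman}
L.~Breiman.
\newblock On some limit theorems similar to the arc-sin law.
\newblock {\em Theory Probab. Appl.}, 10(2):323--331, 1965.

\bibitem{ContDas}
R.~Cont and P.~Das.
\newblock Measuring the roughness of a signal.
\newblock arXiv:2610.05457, 2026.

\bibitem{ContPerkowski}
R.~Cont and N.~Perkowski.
\newblock Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 6:161--186, 2019.

\bibitem{DasKimLim}
P.~Das, D.~Kim, and F.~R. Lim.
\newblock Banach spaces of continuous paths with finite $p$-th variation.
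\newblock arXiv:2604.05941, 2026.

\bibitem{Foellmer}
H.~F\"ollmer.
\newblock Calcul d'It\^o sans probabilit\'es.
\newblock In {\em S\'eminaire de Probabilit\'es XV}, volume 850 of {\em Lecture Notes in Math.}, pages 143--150. Springer, Berlin, 1981.

\bibitem{HSZ1}
X.~Han, A.~Schied, and Z.~Zhang.
\newblock A probabilistic approach to the $\Phi$-variation of classical fractal functions with critical roughness.
\newblock {\em Statist. Probab. Lett.}, 168:108920, 2021.

\bibitem{HSZ}
X.~Han, A.~Schied, and Z.~Zhang.
\newblock A limit theorem for Bernoulli convolutions and the $\Phi$-variation of functions in the Takagi class.
\newblock {\em J. Theoret. Probab.}, 35:2853--2878, 2022. arXiv:2102.02745.

\bibitem{HataYamaguti}
M.~Hata and M.~Yamaguti.
\newblock The Takagi function and its generalization.
\newblock {\em Japan J. Appl. Math.}, 1(1):183--199, 1984.

\bibitem{MishuraSchied}
Y.~Mishura and A.~Schied.
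\newblock On (signed) Takagi--Landsberg functions: $p$th variation, maximum, and modulus of continuity.
\newblock {\em J. Math. Anal. Appl.}, 473(1):258--272, 2019.

\bibitem{SchiedZhang}
A.~Schied and Z.~Zhang.
\newblock On the $p$th variation of a class of fractal functions.
\newblock {\em Proc. Amer. Math. Soc.}, 148(12):5399--5412, 2020.

\bibitem{Takagi}
T.~Takagi.
\newblock A simple example of the continuous function without derivative.
\newblock {\em Proc. Phys. Math. Soc. Japan}, 1:176--177, 1903.

\end{thebibliography}

\end{document}
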